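# Heavy dark matter reaching the cores of massive stars

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much heavy dark matter (DM) sinks into a massive star during its life. This mass is commonly obtained by integrating the rate of capture from the halo. We show that this identification fails for Population III stars at cross sections allowed by direct detection, and we replace it with bounds derived from the Boltzmann equation. Our upper bound holds for any number of nuclear species, any temperature and optical depth, and any time-dependent gravitational field. A sum rule also makes it independent of the stellar profile. DM captured from the halo is left on such wide orbits that the fraction reaching the stellar interior is exponentially small in the DM mass. The star is fed instead by DM that became bound when it formed. If those orbits are filled, as in adiabatic formation, our upper and lower bounds fix the confined mass to within a factor of two. For $m_\chi=10^7$ GeV in polytropic models of $20$–$1000\,M_\odot$ stars, this mass exceeds the capture estimate by factors of about 20–400. We also solve the crossover between the two supplies exactly for exponential recoil spectra. The cross section needed for self-gravitation then scales as $m_\chi^{-1/2}$ rather than $m_\chi^{-3/2}$.

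## 1 Introduction

The theory of DM capture in stars began with single collisions in the Sun and the Earth [1]. It was later extended to particles heavy enough to need many collisions [2], to realistic stellar profiles [3], and to the first, or Population III (Pop. III), stars [4–6]. Robles, Tangarife and Busoni [7] have computed the capture rate $C$ along the evolution of these stars, with up to three nuclear targets. Using $C$ as the source of the thermal DM population, they conclude that non-annihilating DM can form a black hole at cross sections that direct detection has not excluded.

In this paper, we compute the mass that actually arrives in the stellar interior. It differs from $m_\chi\int C\,dt$ for two reasons: a captured particle may not return in time, and some DM is bound to the star from the start.

Both effects have been discussed before. The shrinking of wide orbits is usually estimated from the mean energy loss on a representative trajectory [5, 8]. DM bound during star formation has been studied for weakly interacting particles [9, 10] and for primordial black holes [11, 12]. The closest work to ours is that of Oncins et al. [12]. They count the black holes that sink from a uniformly filled phase space under a deterministic drag, and argue that tides hardly change the result. Sivertsson and Edsjö [13] observed that weak scattering approximately respects Liouville's theorem, and a Boltzmann transport calculation has recently been applied to the Sun [14].

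We go beyond these treatments with four results:

1. An upper bound on the accumulated mass, eq. (3.6), which extends the phase-space argument of Tremaine and Gunn [15] to dissipative scattering.
2. A bound on the probability that halo DM arrives in time, eq. (3.10), which includes the fluctuations in the energy loss.
3. A two-sided bound on the confined mass, eq. (3.12).
4. The exact time-dependent arrival rate for exponential recoil spectra on wide orbits, eq. (3.15).

The first three hold for any number of targets and require no multiple-scattering response function.

Section 2 specifies the stars and the halo, and section 3 presents the four results. Sections 4 and 5 apply them to thermalization and collapse, and we conclude in section 6. The derivations are in the appendices. We set $\hbar=c=k_B=1$.

## 2 Population III stars and their environment

Our inequalities do not depend on a stellar model. To evaluate them, we use $n=3$ polytropes with helium mass fraction $Y=1/4$ and the three masses considered in ref. [7]. The radii and ages in table 1 are round values typical of zero-metallicity main-sequence stars [16]. No stellar evolution simulation is used.

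Let $f(\mathbf x,\mathbf v,t)$ be the DM mass per unit $d^3x\,d^3v$. We adopt the benchmark of ref. [7], a star on a circular orbit with $v_\star=0.3$ km/s in an NFW cusp of local density $\rho_\chi=5.3$ GeV/cm³. On the orbit of the star, the halo phase-space density is (appendix C)

$$
f_\star=\frac{\rho_\chi}{6\sqrt3\,\pi v_\star^3}=1.07\times10^{-38}\ {\rm g\,s^3\,cm^{-6}},\tag{2.1}
$$

and its local maximum is $2.76f_\star$. A potential well that deepens slowly in a uniform background fills its bound orbits with $f=f_\star$ [12, 17]. As in ref. [7], we treat the star as an isolated body in such a background. This is an idealization, but all the accumulated masses below simply scale with $f_\star$.

Scattering is spin independent. A nucleus of mass $m_i$ and mass number $A_i$ has $\sigma_i=\sigma_pA_i^2\mu_i^2/\mu_p^2$, where $\mu$ denotes a reduced mass. Its squared form factor $W_i(E_R)$, with $W_i(0)=1$, is taken from ref. [7]. We define

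$$
\hat\sigma=\frac{\sigma_p/m_\chi}{3\times10^{-50}\ {\rm cm^2/GeV}},\tag{2.2}
$$

so that $\hat\sigma\lesssim1$ is approximately the LZ limit [18] extrapolated to large masses.

## 3 Dark matter accumulation in Population III stars

### 3.1 Phase-space compression and the upper bound

The distribution obeys

$$
\partial_tf+\mathbf v\cdot\nabla f-\nabla\Phi\cdot\nabla_vf=Q[f].\tag{3.1}
$$

The linear collision term $Q$ is built from the rate of transferring momentum $\mathbf q$ to the star,

$$
d\nu=\sum_i\frac{n_i\sigma_i}{4\pi\mu_i^2}\,W_i\Big(\frac{q^2}{2m_i}\Big)\,S_i\Big(q,\ \mathbf q\cdot\mathbf v-\frac{q^2}{2m_\chi}\Big)\,d^3q .\tag{3.2}
$$

Here $S_i(q,\omega)$ is a normalized Gaussian in $\omega$ with mean $q^2/2m_i$ and variance $q^2T/m_i$. The number densities $n_i$, the temperature $T$ and the potential $\Phi$ may all depend on position and time.

Gravity leaves a uniform distribution unchanged, while collisions increase it at the rate $\lambda\equiv Q[1]$. We define the compression rate of all speeds below $v_1(\mathbf x)$ by

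$$
\Gamma[v_1]=\int d^3x\int_{v<v_1}d^3v\ \lambda .\tag{3.3}
$$

In appendix A.1 we show that $\lambda\ge0$ and that

$$
\Gamma[v_1]=2\pi\frac{\sigma_p}{m_\chi}\sum_i\int d^3x\ \rho_i\,\kappa_i(v_1),\qquad
\kappa_i(v)=\frac{A_i^2}{\mu_p^2}\int_0^{2m_iv^2}\!dE_R\,E_RW_i(E_R),\tag{3.4}
$$

where $\rho_i=m_in_i$. For finite $v_1$, this holds for targets at rest, with relative corrections of order $m_i/m_\chi$. For $v_1=\infty$, it is an exact sum rule at any temperature, with

$$
\kappa_i(\infty)=(3.5,\ 2.1,\ 1.3,\ 0.52)\times10^{-4}\quad\text{for He, C, O, Ne}.\tag{3.5}
$$

**Upper bound.** Suppose that $f\le f_+$ initially, including the particles yet to arrive, and that no particle inside the star is faster than $v_+(\mathbf x,t)$. Then the mass in any phase-space region $\mathcal A$, of volume $|\mathcal A|$, satisfies

$$
M_{\mathcal A}(t)\le f_+\Big(|\mathcal A|+\int_0^t\Gamma[v_+]\,dt'\Big).\tag{3.6}
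$$

The proof, in appendix A.2, makes no assumption about $\Phi$ or the optical depth. It therefore covers stellar evolution, companions and tides.

We may take $v_+=\infty$ for every target except hydrogen, which has $\kappa_{\rm H}=2v^4$. This lies below the helium value for $v<0.1$, well above the speeds reached in these stars. Hence, for any profile and any mixture of these elements,

$$
\Gamma\le2\pi\,\kappa_{\rm He}(\infty)\,\frac{\sigma_p}{m_\chi}\,M_\star .\tag{3.7}
$$

### 3.2 Dark matter captured from the halo

From here on, the targets are at rest, as in ref. [7]. The star is isolated and spherical, has constant mass, and stays within a radius $R$. Let $\epsilon=-\Phi-v^2/2$ be the binding energy per unit mass. Outside $R$, a bound particle follows a Kepler orbit of period $P(\epsilon)=2\pi GM_\star(2\epsilon)^{-3/2}$.

Each passage through $r<R$ increases $\epsilon$ by a random amount $X$. Let $\Delta(t)$ be an upper bound on its mean, including any positive work done by the evolving potential. Appendix B.1 shows that

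$$
\ln\langle e^{kX}\rangle\le\frac{k\Delta}{1-k\eta}\quad(0\le k<1/\eta),\qquad \eta=\frac{E_*}{m_\chi},\tag{3.8}
$$

where $E_*=4.36$ MeV is the largest form-factor scale. The history of the star enters only through

$$
D=3\pi\sqrt{GM_\star R}+\int_0^t\Delta\,dt',\qquad \epsilon_D=2\pi^2\Big(\frac{GM_\star}{D}\Big)^2 .\tag{3.9}
$$

If the star evolves, $\Delta(t')$ must cover every passage that begins within a time $P(\epsilon_D/2)$ after $t'$. This interval is much shorter than any evolutionary stage.

**Arrival probability.** A particle that leaves the sphere $r=R$ with binding energy $\epsilon$ shrinks its semimajor axis to $R$ by time $t$ with probability

$$
p\le\exp\Big(\frac{4\epsilon-3\epsilon_D}{8\eta}\Big).\tag{3.10}
$$

For a particle that enters with binding energy $\epsilon$, of either sign, the bound acquires a factor $e^{\Delta/\eta}$. Both statements hold at any optical depth and are proved in appendix B.1.

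In an optically thin star, the binding energy just after capture has $\langle e^{\epsilon/2\eta}\rangle\le2$. The fraction of captured DM that arrives is therefore at most

$$
2e^{-m_\chi/m_0},\qquad m_0=\frac{8E_*}{3\epsilon_D}.\tag{3.11}
$$

Note that $m_0$ depends on the particle physics only through $\sigma_p/m_\chi$, which is the combination bounded by direct detection.

### 3.3 Dark matter bound at birth

Let $M_c$ be the DM mass that lacks the energy to leave a radius $r_c$ inside the star. It occupies the speeds below $v_c=\sqrt{2[\Phi(r_c)-\Phi(r)]}$, with phase-space volume $V_c=\int d^3x\,4\pi v_c^3/3$.

**Two-sided bound.** Suppose that initially $f_-\le f\le f_+$ on the orbits with $\epsilon>\epsilon_D/2$, and $f\le f_h$ elsewhere. In a steady potential, with any composition history,

$$
f_-\Big(V_c+\int_0^t\Gamma[v_c]\,dt'-V_{\rm out}\Big)\le M_c(t)\le f_+\Big(V_c+\int_0^t\Gamma[v_{\rm esc}]\,dt'\Big)+f_hV_{\rm out}.\tag{3.12}
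$$

The term $V_{\rm out}$ accounts for the halo and the weakly bound orbits. For $\epsilon_D\ge4\eta$,

$$
V_{\rm out}\le16\pi^2GM_\star R\,\eta\,(t+t_{\rm cr})\exp\Big(\frac{\Delta_{\max}}{\eta}-\frac{m_\chi}{3m_0}\Big),\tag{3.13}
$$

where $t_{\rm cr}$ is the longest crossing time of the sphere. The proofs are in appendices A.2 and B.2.

If the potential evolves, the upper bound holds with $v_+$ in place of $v_{\rm esc}$. The lower bound holds with its integral restricted to any final interval in which the potential is steady.

The lower bound contains no return delay. Collisions act on a filled phase space as a source $f_-\lambda$ spread over all bound velocities in the star, including those that are already confined.

We now compare with capture. In the optically thin, single-scattering regime, $m_\chi C=\rho_\chi\langle u^{-1}\rangle\int d^3x\,v_{\rm esc}^2\sum_in_i\sigma_i^{\rm tot}$, where $u$ is the speed far from the star and $\sigma_i^{\rm tot}$ includes the form factor. Let $\bar E_R$ be the mean recoil energy of these collisions. Equation (3.4) then gives

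$$
\frac{f_\star\Gamma[v_{\rm esc}]}{m_\chi C}=\frac{m_\star}{m_\chi},\qquad
m_\star=\frac{4\pi f_\star\bar E_R}{\rho_\chi\langle u^{-1}\rangle}=\frac{2\bar E_R}{3v_\star^2},\tag{3.14}
$$

where the last equality uses the cusp of section 2. For $m_\chi\ll m_\star$, the bound orbits supply much more DM than the halo could, even if every captured particle arrived at once.

### 3.4 Exact solution for the crossover

Consider a steady, optically thin star whose recoil spectrum is exponential with mean $m_\chi\eta$. We work in the limit of orbits much larger than the star, in which the specific angular momentum $J$ and the optical depth per passage $\tau(J)$ are conserved. Let $f=f_\star$ on all bound orbits at $t=0$, with an arbitrary halo velocity distribution. Appendix B.3 gives the rate at which mass arrives:

$$
\dot M(t)=\int\Big\{m_\chi\,dC(J)\;L\Big(\frac t{t_J}\Big)+f_\star\,d\Gamma(J)\Big[1-L\Big(\frac t{t_J}\Big)\Big]\Big\},\tag{3.15}
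$$

$$
d\Gamma=4\pi^2\tau\eta\,dJ^2,\qquad t_J=\Big(\frac{4\pi}{3\sqrt3}\Big)^{3/2}\frac{P(\eta)}{\tau}.\tag{3.16}
$$

Here $dC$ is the halo capture rate in $dJ^2$, and $\int d\Gamma=\Gamma[v_{\rm esc}]$. The function $L$ is the cumulative distribution of the one-sided stable law with Laplace transform $e^{-s^{2/3}}$ [19]. Its limits are $\ln L(x)\simeq-4/(27x^2)$ at small $x$, and $1-L(x)\simeq0.37x^{-2/3}$ at large $x$.

The usual rate $m_\chi C$ is thus the $t\to\infty$ limit of the supply. For $t\ll t_J$, the supply is $f_\star\Gamma[v_{\rm esc}]$, so the growth rate in our upper bound is attained. In the same regime, $\ln L\simeq-0.52\,\epsilon_D/\eta$ with $D=\tau\eta t$. The coefficient $3/8$ in eq. (3.10) therefore cannot be raised beyond $0.52$.

### 3.5 Results for the benchmark stars

| $M_\star/M_\odot$ | 20 | 100 | 1000 |
|---|---|---|---|
| $R/R_\odot$ | 1.7 | 4 | 13 |
| $t$ [Myr] | 8 | 3 | 2 |
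| $f_\star V_c$ [g] | $1.2\times10^{21}$ | $5.0\times10^{22}$ | $9.3\times10^{24}$ |
| $f_\star\Gamma[v_c]\,t$ [g] | $1.2\times10^{22}$ | $8.5\times10^{22}$ | $3.1\times10^{24}$ |
| $f_\star\Gamma[v_{\rm esc}]\,t$ [g] | $2.3\times10^{22}$ | $1.6\times10^{23}$ | $4.9\times10^{24}$ |
| **$M_c$, eq. (3.12)** [g] | $(1.3\text{–}2.5)\times10^{22}$ | $(1.3\text{–}2.1)\times10^{23}$ | $(1.2\text{–}1.4)\times10^{25}$ |
| $m_\chi Ct$ at $10^7$ GeV [g] | $6.5\times10^{20}$ | $2.3\times10^{21}$ | $3.0\times10^{22}$ |
| $m_\star$ [GeV] | $3.6\times10^8$ | $7.1\times10^8$ | $1.7\times10^9$ |
| $m_0$ [GeV] | $1.6\times10^5$ | $3\times10^3$ | $4\times10^2$ |

**Table 1.** Main-sequence results for $\hat\sigma=1$, $r_c=R$ and $f_\pm=f_\star$. The rows containing $\Gamma$ or $C$ are proportional to $\hat\sigma$. For $m_\chi\ge10^7$ GeV, $V_{\rm out}$ changes the bounds by about one percent at most.

Table 1 evaluates these expressions using appendix C. The two bounds on $M_c$ differ by less than a factor of two and are independent of $m_\chi$ at fixed $\hat\sigma$. At $10^7$ GeV, the lower bound exceeds the capture estimate for the same star by factors of about 20, 60 and 400. As a check, $m_\star$ agrees with the transition to multiple scattering found near $10^9$ GeV in ref. [7].

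The later evolution increases $m_0$, which we can estimate with generous allowances. For the $100\,M_\odot$ star, we take pure helium throughout the main sequence, followed by 0.3 Myr with a metal column of $4\times10^{13}$ g/cm². We also increase $R$ tenfold and double the first term of $D$ to allow for gravitational work. This gives $D\simeq1.1\times10^{22}$ cm²/s and $m_0\simeq4\times10^5$ GeV at $\hat\sigma=1$. The fraction of captured DM that arrives is then below $10^{-10}$ for $m_\chi\ge10^7$ GeV.

Similar allowances give $m_0\simeq3\times10^7$ GeV for the $20\,M_\odot$ star. For that star, the whole-life bound is decisive only above a few times $10^8$ GeV, or for $\hat\sigma\ll1$.

## 4 Dark matter thermalization and annihilation

The thermalization time $t_{\rm th}$ of ref. [7] is computed with the central density, so it describes a particle that is already confined to the core. For $m_\chi\gg m_0$, DM captured from the halo almost never reaches that stage. The thermal population must instead be obtained from eq. (3.12). With $r_c$ inside the core, the thermalized mass in the absence of annihilation is at least $M_c(t-t_{\rm th})$.

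The thermal sphere has negligible phase-space volume, and heavy DM does not evaporate from it. Equation (3.6) therefore limits the total mass delivered to it to $f_+\int\Gamma\,dt$, whether or not this mass later annihilates. For the $100\,M_\odot$ star with $f_+=2.76f_\star$, eq. (3.7) gives a time-averaged annihilation luminosity of at most $0.04\,\hat\sigma L_\odot$. The conclusion of ref. [7] that annihilation does not affect the star thus survives the inclusion of bound DM.

## 5 Dark matter self-gravitation and collapse

The self-gravitation criterion of ref. [7] can be written as

$$
M_{\rm self}=\frac{2}{\sqrt{\rho_c}}\Big(\frac{T_c}{Gm_\chi}\Big)^{3/2}
=2.2\times10^{23}\,{\rm g}\ \Big(\frac{10^7\,{\rm GeV}}{m_\chi}\Big)^{3/2}\Big(\frac{T_c}{2\times10^8\,{\rm K}}\Big)^{3/2}\Big(\frac{10^3\,{\rm g/cm^3}}{\rho_c}\Big)^{1/2},\tag{5.1}
$$

where $\rho_c$ and $T_c$ are the central density and temperature. For the masses of interest, this exceeds the Chandrasekhar mass of fermionic DM.

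Equations (3.6) and (3.7) give a necessary condition for collapse that holds for any stellar profile and formation history:

$$
\sigma_p\ge\frac{m_\chi M_{\rm self}}{2\pi\kappa_{\rm He}(\infty)\,f_+M_\star t}\simeq4\times10^{-45}\,{\rm cm^2}\,\Big(\frac{10^7\,{\rm GeV}}{m_\chi}\Big)^{1/2}.\tag{5.2}
$$

The numerical value is for $100\,M_\odot$, 3 Myr, $f_+=2.76f_\star$ and the reference values in eq. (5.1). Together with $\hat\sigma\le1$, it rules out collapse for $m_\chi\lesssim6\times10^5$ GeV.

Conversely, self-gravitation is reached once the lower bound on $M_c(t-t_{\rm th})$ exceeds $M_{\rm self}$. The supply is proportional to $\sigma_p/m_\chi$, so the required cross section also scales as $m_\chi^{-1/2}$, until $f_\star V_c$ alone is enough. The capture estimate gives $m_\chi^{-3/2}$ for $m_\chi<m_\star$. For the stars in table 1, the cross section needed to confine a given mass is at most about $2m_\chi/m_\star$ times the one inferred from capture, provided $V_{\rm out}$ is negligible.

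As an illustration, assume as in ref. [7] that the DM inside the star goes on to thermalize in the metal-rich core. The $100\,M_\odot$ entries of table 1 then give collapse for $m_\chi\gtrsim1.4\times10^7$ GeV at $\hat\sigma=1$. The capture estimate for the same model requires $m_\chi\gtrsim6\times10^7$ GeV. If the bound orbits were empty, eq. (3.11) shows that neither threshold would be reached.

## 6 Conclusions

We have replaced the capture rate, as the source of heavy DM in a stellar core, by bounds derived from the Boltzmann equation. The upper bound depends only on the initial phase-space density and a compression rate fixed by a nuclear sum rule. The lower bound comes within a factor of two of it for the stars considered, and an exact solution shows how the usual capture rate emerges at late times.

For $m_\chi\gg m_0$, halo capture cannot produce the black holes found in ref. [7], because the captured particles do not arrive in time. DM bound at birth can take its place, and for $m_\chi<m_\star$ it provides a larger supply than that calculation assumes.

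The lower bound requires the tightly bound orbits to be filled, which depends on how the star formed. Our numbers use polytropes, and those for the late stages are estimates. We have not recomputed the thermalization time, the growth of the black hole, or the full contours of ref. [7]. For a simulated star, the accumulation bounds require only the radial integral (3.4) and a bound on $\Delta$.

## A The compression rate

### A.1 Positivity and the sum rule

Let $a=q^2/2m_\chi$. Particles scattered out of $\mathbf v$ transfer an energy $\mathbf q\cdot\mathbf v-a$. Those scattered into $\mathbf v$, from $\mathbf v+\mathbf q/m_\chi$, transfer $\mathbf q\cdot\mathbf v+a$. We integrate their difference over the direction of $\mathbf q$ and change the sign of $\omega$ in the loss term. Both terms then run over $a-qv<\omega<a+qv$. The part of this interval that is symmetric about zero cancels, leaving

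$$
\lambda=\sum_i\frac{n_i\sigma_i}{2\mu_i^2v}\int dq\,q\,W_i\int_{|qv-a|}^{qv+a}d\omega\,\big[S_i(q,\omega)-S_i(q,-\omega)\big].\tag{A.1}
$$

Since $S_i(q,\omega)\ge S_i(q,-\omega)$ for $\omega>0$, we have $\lambda\ge0$.

At fixed $q$ and $\omega$, the speed runs from $|\omega-a|/q$ to $(\omega+a)/q$, so that $\int v\,dv=\omega/m_\chi$. Therefore

$$
\int d^3v\,\lambda=\sum_i\frac{2\pi n_i\sigma_i}{\mu_i^2m_\chi}\int dq\,q\,W_i\int_{-\infty}^\infty d\omega\,\omega\,S_i(q,\omega).\tag{A.2}
$$

The last integral equals $q^2/2m_i\equiv E_R$ at any temperature, which is the $f$-sum rule. Using $q\,dq=m_i\,dE_R$ gives eq. (3.4) for $v_1=\infty$.

For targets at rest, $\omega=E_R$, and the speed lies between $(q/2m_i)(1\mp m_i/m_\chi)$. The restriction $v<v_1$ then cuts off the recoil integral between the two values $2m_iv_1^2(1\pm m_i/m_\chi)^{-2}$. This gives eq. (3.4) for finite $v_1$.

### A.2 Upper and lower bounds

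Write $d/dt$ for the derivative along gravitational orbits, and set $g=f-f_+$. Then $dg/dt=Q[g]+f_+\lambda$.

Let $g_+=\max(g,0)$. The gain term of $Q$ has a non-negative kernel, and the loss term is local, so $\Theta(g)\,Q[g]\le Q[g_+]$. It follows that

$$
\frac{dg_+}{dt}\le Q[g_+]+f_+\lambda\,\Theta(g).\tag{A.3}
$$

We integrate over phase space. The gravitational flow preserves volume, and collisions conserve mass, so only the last term contributes. Inside the star, $g>0$ requires $v<v_+$. Since $g_+=0$ initially, we obtain $\int g_+\le f_+\int\Gamma[v_+]\,dt'$. Finally, $M_{\mathcal A}\le f_+|\mathcal A|+\int g_+$, which proves eq. (3.6).

For eq. (3.12), let $p(z)$ be the probability that a particle starting at the phase-space point $z$ is confined at time $t$, and define

$$
V_{\rm out}=\int_{\epsilon\le\epsilon_D/2}p(z)\,d^6z .\tag{A.4}
$$

Split the initial distribution at $\epsilon=\epsilon_D/2$. The more tightly bound part stays below $v_{\rm esc}$ and obeys eq. (3.6). The rest contributes at most $f_hV_{\rm out}$. This proves the upper bound.

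For the lower bound, let $\tilde f$ solve eq. (3.1) with $\tilde f=f_-$ everywhere at $t=0$. The difference $\tilde f-f_-$ starts at zero and has the non-negative source $f_-\lambda$. Hence $\tilde f\ge f_-$ at all times, in any potential.

While the potential is steady, nothing leaves the region $v<v_c$, because collisions with targets at rest only remove energy. The inflow is at least that of the uniform distribution $f_-$, which is $f_-\Gamma[v_c]$. The confined mass of $\tilde f$ is thus at least $f_-(V_c+\int\Gamma[v_c]\,dt')$.

The true initial distribution is at least $f_--f_-\Theta(\epsilon_D/2-\epsilon)$. By linearity, its confined mass falls short of that of $\tilde f$ by at most $f_-V_{\rm out}$.

## B The return time

### B.1 Arrival probability

As in refs. [3, 7], we neglect the deflection of heavy DM within a passage, so the collisions form a Poisson process. With $w$ the gain in $\epsilon$ due to the evolving potential,

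$$
\ln\langle e^{kX}\rangle=kw+\sum_i\int d\ell\,n_i\int d\sigma_i\,\big(e^{kE_R/m_\chi}-1\big).\tag{B.1}
$$

Suppose that each recoil spectrum satisfies $\langle E_R^{n+1}\rangle\le(n+1)!\,E_*^n\langle E_R\rangle$. Expanding the exponential and summing the geometric series then gives eq. (3.8).

The moment condition holds for the exponential spectra used in the response functions of ref. [7]. Their scales are at most $E_*$, and a kinematic cutoff only lowers $\langle E_R^{n+1}\rangle/\langle E_R\rangle$. It also holds for any spectrum with $E_R\le2E_*$, since $(n+1)!\ge2^n$. This covers hydrogen, for which we set $W_{\rm H}=0$ above the largest recoil that any particle present can produce.

Let $\epsilon_1=GM_\star/2R$. On a Kepler orbit of semimajor axis $a_K\ge R$, the time element is $(P/2\pi)(r/a_K)$ times that of the eccentric anomaly. The anomaly spans at most $\pi$ while $r<R$. The time between passages is therefore at least

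$$
P_{\rm out}(\epsilon)=P(\epsilon)\Big(1-\frac{R\epsilon}{GM_\star}\Big),\qquad0<\epsilon\le\epsilon_1,\tag{B.2}
$$

and we set $P_{\rm out}=\infty$ for $\epsilon\le0$.

We now construct an exponential supermartingale. Put $P_a=P(\epsilon_D/2)$ and $s=1/(\eta P_a)$, so that $sD=\epsilon_D/(\sqrt2\,\eta)$. Define

$$
y=\min\Big(1,\frac{P_{\rm out}}{P_a}\Big),\qquad k(\epsilon)=\frac{y}{\eta(1+y)},\qquad U(\epsilon)=\int_{\epsilon_1}^\epsilon k\,d\epsilon',\tag{B.3}
$$

with $k$ constant above $\epsilon_1$. Since $k$ is non-increasing, $U$ is concave. Equation (3.8) then gives

$$
\big\langle e^{U(\epsilon+X)-U(\epsilon)}\big\rangle\le\big\langle e^{k(\epsilon)X}\big\rangle\le\exp\big[s\,\Delta\min(P_a,P_{\rm out})\big].\tag{B.4}
$$

The last exponent is at most $s\int\Delta\,dt'$, integrated over the time spent outside before that passage. Hence $Z=\exp[U(\epsilon)-s\int_0^{t'}\Delta\,dt'']$, evaluated at successive exits, does not increase on average.

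We stop the process when $\epsilon$ reaches $\epsilon_1$. If this happens by time $t$, then $Z\ge\exp(-s\int_0^t\Delta\,dt')$. Markov's inequality gives

$$
p\le\exp\Big[U(\epsilon)+s\int_0^t\Delta\,dt'\Big].\tag{B.5}
$$

By concavity, $U(\epsilon)\le U(0)+\epsilon/2\eta$. To bound $U(0)$, let $k_0$ be the function $k$ with $P$ in place of $P_{\rm out}$, defined for all $\epsilon>0$. Then $k\ge k_0-s(P-P_{\rm out})$ and $k_0\le sP$. The required integrals are

$$
\int_0^{\epsilon_1}(P-P_{\rm out})\,d\epsilon=\pi\sqrt{GM_\star R},\qquad\int_{\epsilon_1}^\infty P\,d\epsilon=2\pi\sqrt{GM_\star R},
$$

$$
\int_0^\infty k_0\,d\epsilon=\frac{\epsilon_D}{2\eta}\Big[\frac12+\int_1^\infty\frac{dx}{1+x^{3/2}}\Big]=\frac{\epsilon_D}{2\eta}\Big[\frac12+\frac{2\pi}{3\sqrt3}+\frac23\ln2\Big]>1.085\,\frac{\epsilon_D}{\eta}.\tag{B.6}
$$

Combining them,

$$
U(0)+s\int_0^t\Delta\,dt'\le sD-1.085\,\frac{\epsilon_D}{\eta}<-\frac{3\epsilon_D}{8\eta},\tag{B.7}
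$$

which proves eq. (3.10). For an entering particle, we average over its first passage using eq. (3.8) at $k=1/2\eta$. This gives the factor $e^{\Delta/\eta}$.

After capture in one collision, $\epsilon$ is stochastically smaller than an exponential variable of mean $\eta$. For hydrogen, it is at most $\eta$ when $v<0.048$. In both cases $\langle e^{\epsilon/2\eta}\rangle\le2$, which gives eq. (3.11).

### B.2 Contribution of weakly bound and unbound orbits

Phase-space volume enters the sphere at the rate $8\pi^2R^2(GM_\star/R-\epsilon)\,d\epsilon$. By Liouville's theorem, this bounds the volume of initial points that first enter at a given time and energy. Points that start inside can be traced back to an entry no earlier than $-t_{\rm cr}$. Confinement requires $\epsilon>\epsilon_1$, so

$$
V_{\rm out}\le(t+t_{\rm cr})\int_{-\infty}^{\epsilon_D/2}d\epsilon\;8\pi^2R^2\Big(\frac{GM_\star}R-\epsilon\Big)\exp\Big(\frac{\Delta_{\max}}\eta+\frac{4\epsilon-3\epsilon_D}{8\eta}\Big).\tag{B.8}
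$$

The integral is elementary and gives eq. (3.13) when $\epsilon_D\ge4\eta$.

### B.3 Exponential recoil spectrum

In the limit of section 3.4, $\epsilon$ jumps at the rate $\nu(\epsilon)=\tau/P(\epsilon)$, in exponential steps of mean $\eta$. Arrival corresponds to $\epsilon\to\infty$, which takes a finite time $t_a$.

Let $\phi(\epsilon)=\langle e^{-st_a}\rangle$ for a particle starting at $\epsilon$, and let $\psi(\epsilon)=\int_0^\infty\phi(\epsilon+x)\,e^{-x/\eta}\,dx/\eta$. Conditioning on the first jump gives $\phi=\nu\psi/(s+\nu)$. Differentiating the definition of $\psi$,

$$
\eta\,\psi'=\psi-\phi=\frac{s\,\psi}{s+\nu}.\tag{B.9}
$$

With $\psi(\infty)=1$ and $\int_0^\infty dx/(1+x^{3/2})=4\pi/3\sqrt3$, we find

$$
\psi(0)=\exp\Big[-\frac1\eta\int_0^\infty\frac{s\,d\epsilon}{s+\nu}\Big]=e^{-(st_J)^{2/3}}.\tag{B.10}
$$

The exponential distribution is memoryless, so the binding energy just after capture is again exponential with mean $\eta$, for any incident speed. The arrival time of captured DM therefore has Laplace transform $\psi(0)$. This gives the first term of eq. (3.15).

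The mass that is bound initially is $4\pi^2f_\star P\,d\epsilon\,dJ^2$. By eq. (B.9), the Laplace transform of its arrival rate is

$$
4\pi^2f_\star\,dJ^2\int_0^\infty P\phi\,d\epsilon=4\pi^2f_\star\,\tau\eta\,dJ^2\;\frac{1-\psi(0)}s .\tag{B.11}
$$

Inverting this gives the second term.

## C Benchmark integrals

**Halo.** In the cusp $\rho=\rho_\chi r_\star/r$, the potential is $v_\star^2r/r_\star$. The isotropic distribution at specific energy $\mathcal E$ is $f=3\rho_\chi v_\star^2\,\mathcal E^{-5/2}/(8\sqrt2\,\pi)$. Setting $\mathcal E=3v_\star^2/2$ gives eq. (2.1), and $\mathcal E=v_\star^2$ gives the local maximum. Also, $\langle u^{-1}\rangle=\langle1/\max(v,v_\star)\rangle=1/(\sqrt3\,v_\star)$.

**Form factors.** The form factors of ref. [7] can be written as $W=e^{-x}(1-\alpha x+\beta x^2)^2$, with $x=E_R/E_1$. For He, C, O and Ne, respectively,

- $E_1=(4.36,\ 1.78,\ 1.10,\ 0.62)$ MeV,
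- $\alpha=(0,\ 0.222,\ 0.253,\ 0.333)$,
- $\beta=(0,\ 0,\ 0.00063,\ 0.0184)$.

Equation (3.5) follows from

$$
\int_0^\infty E_RW\,dE_R=E_1^2\big[1-4\alpha+6(\alpha^2+2\beta)-48\alpha\beta+120\beta^2\big].\tag{C.1}
$$

The mean gain in $\epsilon$ per unit length is $(\sigma_p/m_\chi)\sum_i\rho_i\kappa_i(v)/2v^2$. At any speed, $\kappa_i/2v^2$ is below $0.09$ for helium and below $1$ for C, O and Ne. For $Y=1/4$ we use $\Delta=0.023\,(\sigma_p/m_\chi)\Sigma$, where $\Sigma$ is the column density through the center.

**Polytrope.** In terms of the $n=3$ Lane–Emden function $\theta$, and for $r_c=R$,

$$
v_c^2=6.83\,\frac{GM_\star}{R}\,\theta,\qquad v_{\rm esc}^2=v_c^2+\frac{2GM_\star}R .\tag{C.2}
$$

Quadrature of the tabulated function [20] gives the mass averages $\langle\theta\rangle=0.585$, $\langle\theta^2\rangle=0.390$ and $\langle\theta^3\rangle=0.283$. It also gives $V_c=20.9\,(GM_\star R)^{3/2}$ and $\Sigma=5.2\,M_\star/R^2$. Equation (3.4) becomes

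$$
\Gamma[v]\simeq4\pi\frac{\sigma_p}{m_\chi}M_\star\langle v^4\rangle\Big[1-Y+253\,Y\;\frac{2\,[1-(1+\bar x)e^{-\bar x}]}{\bar x^2}\Big],\qquad\bar x=\frac{2m_{\rm He}\langle v^6\rangle}{E_1\langle v^4\rangle}.\tag{C.3}
$$

Evaluating the form factor at $\bar x$ is accurate to a few percent. In units of $GM_\star/R$, the pair $(\langle v^4\rangle,\ \langle v^6\rangle/\langle v^4\rangle)$ equals $(38.2,\ 6.69)$ for $v_{\rm esc}$ and $(18.2,\ 4.95)$ for $v_c$. For the three stars in table 1, $\bar E_R=0.54$, $1.07$ and $2.5$ MeV.
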